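\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\repname}{}
\newtheorem*{repeated}{\repname}
\newenvironment{reptheorem}[1]
 {\renewcommand{\repname}{Theorem~\ref{#1}}\begin{repeated}}{\end{repeated}}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\setlist{itemsep=3pt,topsep=4pt}
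\title{Logarithmic Diameter Bounds for Distance-Regular Graphs\\
from Initial Intersection Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every distance-regular graph of valency $k$ with $c_2>1$ has diameter $O(\log k)$, unless
\[
 (c_2,c_3)\in\{(2,3),\,(4,9),\,(6,15)\}.
\]
The implied constant is absolute. The three exceptions are necessary, as shown by the Hamming graphs, the Johnson graphs and the halved cubes, and the order $\log k$ is attained by dual polar graphs. More generally, for each $m$, a sufficiently large ratio of the diameter to $\log k$ forces $c_2,\ldots,c_m$ to agree with one of these three families. This determines exactly which initial segments $(c_2,\ldots,c_m)$ with $c_2>1$ force logarithmic diameter, in response to a problem of Neumaier and Penji\'c. For triangle-free graphs, including those with $c_2=1$, we obtain a logarithmic bound from any single inequality $c_m>m$.
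\end{abstract}
\tableofcontents

\section{Introduction}\label{sec:intro}
The first few intersection numbers of a distance-regular graph constrain the rest of its intersection array, and in particular the length of that array. Apart from the polygons, the known families of unbounded diameter fall into two groups. In those built from finite sets, such as the Hamming and Johnson graphs, the diameter can be a power of the valency. In those built from subspaces or forms over finite fields, it is at most logarithmic in the valency. We show that when $c_2>1$ this division is forced, and that it is visible at the start of the array. Graphs are finite, simple and connected, a \emph{quadrangle} is an induced $4$-cycle, and logarithms are natural.

The proof begins with a pigeonhole argument. If the diameter is much larger than $\log k$, then the intersection numbers change very slowly along some stretch of the array. Distances to a random vertex in that stretch give an approximate Euclidean representation of each small ball. This framework is developed in Section~\ref{sec:vectors}.

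\subsection{Distance-regular graphs with \texorpdfstring{$c_2>1$}{c2>1}}
Let $N(x)$ be the set of neighbours of $x$, and let $S_i(x)$ be the sphere of radius $i$ about $x$. For $\dist(x,z)=i$, put
\[
 C(x,z)=N(x)\cap S_{i-1}(z),\quad A(x,z)=N(x)\cap S_i(z),\quad B(x,z)=N(x)\cap S_{i+1}(z).
\]
A graph $G$ of diameter $D$ is \emph{distance-regular} if the sizes $c_i,a_i,b_i$ of these sets depend only on $i$. Its valency is $k=b_0$. We refer to \cite{BCN,vDKT} for the general theory.

Diameter bounds have a long history in this subject. Ivanov \cite{Ivanov} bounded $D$ in terms of $k$ and the length of the initial constant part of the array. Bang, Dubickas, Koolen and Moulton \cite{BDKM} proved that $D$ is bounded by a function of $k$ when $k\ge3$, and Pyber \cite{Pyber} obtained a bound logarithmic in the number of vertices. For graphs containing a quadrangle, Terwilliger \cite{Ter85} proved
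\begin{equation}\label{eq:terwilliger}
 D\le\frac{2k}{a_1+2};
\end{equation}
see also \cite[Corollary~5.2.2]{BCN}. Neumaier and Penji\'c asked how much can be deduced from the beginning of the array.

\begin{problem}[Neumaier--Penji\'c {\cite[Problem~1.1]{NP}}]\label{prob:np}
Bound the diameter of a distance-regular graph in terms of a given initial segment of its intersection array.
\end{problem}

For fixed initial values of $a_i$ and $c_i$, the bounds in \cite{NP} and \cite{CL} are linear in $k$. Chen \cite[Theorem~1.4]{Chen} recently used a modified Bakry--\'Emery curvature to prove
\[
 D\le4+8\log\frac{k}{\max\{a_1,c_2\}}\qquad\text{when }c_2>2\text{ and }k\ge3a_1^2/c_2,
\]
even for amply regular graphs. That theorem is our starting point. Its hypotheses exclude all graphs with $c_2=2$ and all graphs with large $a_1$, and both ranges contain families whose diameter is not logarithmic. We determine the initial segments for which this can happen.

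\begin{theorem}\label{thm:main}
For every $m\ge2$ there is a constant $K_m$ with the following property. If a distance-regular graph with $c_2>1$ satisfies $D>K_m\log k$, then $c_2\in\{2,4,6\}$ and
\[
 c_j=j+\binom j2(c_2-2)\qquad(1\le j\le m).
\]
\end{theorem}

The three sequences are $c_j=j$, $c_j=j^2$ and $c_j=\binom{2j}2$. They belong to the hypercube $H(D,2)$, the Johnson graph $J(2D,D)$ and the halved $2D$-cube, whose valencies are $D$, $D^2$ and $\binom{2D}2$. Thus none of them can be removed. A segment $(c_2,\ldots,c_m)$ with $c_2>1$ therefore gives a logarithmic answer to Problem~\ref{prob:np} if and only if it is not an initial segment of one of these sequences. Taking $m=3$ gives an absolute constant.

\begin{corollary}\label{cor:three}
There is an absolute constant $K$ such that every distance-regular graph with $D\ge3$, $c_2>1$ and $(c_2,c_3)\notin\{(2,3),(4,9),(6,15)\}$ satisfies
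\[
 D\le K\log k
\]
and has at most $\exp(K\log^2k)$ vertices.
\end{corollary}

Both estimates have the correct order. The dual polar graph $C_D(2)$ has $c_2=3$, valency $2(2^D-1)$ and $\prod_{i=1}^D(2^i+1)$ vertices. In two situations we also obtain the structure of the graph.

\begin{corollary}\label{cor:structure}
There is an absolute constant $K$ such that the following hold for every distance-regular graph $G$ with $D>K\log k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $c_2>2$ and $Kc_2k\le a_1^2$, then $G$ is a Johnson graph.
\item If $c_2>1$ and $G$ is bipartite, then $G$ is covered by the $k$-cube.
\end{enumerate}
\end{corollary}

The same three families occur in the classification by Terwilliger and Neumaier of graphs with second largest eigenvalue $\theta_1=b_1-1$ \cite[Theorem~4.4.11]{BCN}. Kivva \cite{Kivva} proved approximate versions of that classification for geometric graphs. We make no assumption on the spectrum or on the cliques. The classical eigenspace representation handles one of our four cases, and the other three use different vectors.

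Theorem~\ref{thm:main} and its corollaries are proved in Sections~\ref{sec:local} and~\ref{sec:growth}.

\subsection{Triangle-free distance-regular graphs}
For triangle-free graphs, the method also applies when $c_2=1$.

\begin{theorem}\label{thm:trianglefree}
For every $m\ge2$ there is a constant $K_m$ such that every triangle-free distance-regular graph with $c_m>m$ satisfies $D\le K_m\log k$.
\end{theorem}

Hypercubes show that $c_m\ge m$ would not suffice. Theorem~\ref{thm:trianglefree} is proved in Section~\ref{sec:vectors}.

All our proofs are asymptotic, and we do not compute the constants. Theorem~\ref{thm:main} determines the numbers $c_j$, but in general it does not identify the graph. Graphs with $c_2=1$ that fall outside Theorem~\ref{thm:trianglefree} are not treated.

\section{Euclidean representations of small balls}\label{sec:vectors}
\subsection{A slowly varying part of the array}
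We argue by contradiction. Throughout the paper, $G$ runs through a sequence of distance-regular graphs such that
\[
 D/\log k\longrightarrow\infty,\qquad c_{j_0}>1\quad\text{for some fixed }j_0.
\]
Put $\lambda=a_1$ and $\mu=c_2$, and let $|G|$ be the number of vertices. Asymptotic notation refers to this sequence, and we pass to subsequences freely. The lengths $j,m,n$ are fixed.

Random choices are uniform. ``Almost all'' means a proportion tending to one, and ``a.a.s.'' means with probability tending to one. For numbers or vectors, $X\approx Y$ means $\norm{X-Y}\to0$. The convergence is uniform over the vertices involved, or in probability when they are random. A property defined through $\approx$ is understood relative to an error bound tending to zero, which may be enlarged finitely many times. A \emph{corner} is a geodesic of length two.

We use the standard facts that $c_i$ is nondecreasing, $b_i$ is nonincreasing, and $c_i\le b_l$ for $i+l\le D$ \cite[Proposition~4.1.6]{BCN}. We also need two growth results.

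\begin{lemma}[{\cite{BHK}; \cite{Koolen}}]\label{lem:known}
If $c_i>1$ and $2i\le D$, then $c_{2i}>c_i$. If $c_e>c_{e-1}$, then $c_e\ge c_i+c_{e-i}$ for $1\le i<e$.
\end{lemma}

If $c_i>1$ and $4i\le D$, the first statement gives a strict increase at some $e\in(2i,4i]$. The second then gives
\begin{equation}\label{eq:doubling}
 c_{4i}\ge2c_i.
\end{equation}

\begin{lemma}\label{lem:window}
There are an interval $I$ of indices with $|I|\to\infty$ and numbers $\alpha,\beta\in(0,1)$ such that
\[
 c_i=(1+o(1))\alpha k,\qquad b_i=(1+o(1))\beta k,\qquad k-b_i=(1+o(1))(1-\beta)k
\]
uniformly for $i$ within a bounded distance of $I$. Moreover, $\alpha=o(\beta)$, and $c_j=o(\alpha k)$ for every fixed $j$.
\end{lemma}
\begin{proof}
Choose integers $J$ and $L\to\infty$ with $L\log k=o(J)$ and $J=o(D)$. The three nondecreasing sequences $\log c_i$, $-\log b_i$ and $\log(k-b_i)$ increase by at most $3\log k$ in total on $[J,2J]$. Hence each increases by $o(1)$ on some subinterval of length $L$. Let $I$ be its middle third. By \eqref{eq:doubling}, $c_j=o(c_J)$ and $c_{2J}=o(c_{\lfloor D/2\rfloor})$. Finally, $c_{\lfloor D/2\rfloor}\le b_{2J}$.
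\end{proof}

Let $\PP_x^i$ be the law of a random vertex $o\in S_i(x)$, and let $\PP_x$ be the average of these laws over $i\in I$. Put
\[
 h(z)=\dist(o,z)-\dist(o,x).
\]
For $w\in N(x)$, write $w\up$ if $h(w)=1$ and $w\dn$ if $h(w)=-1$. Call $z$ \emph{tight} if $h(z)=\dist(x,z)$. By distance regularity, the law of $h(z)$ depends only on $m=\dist(x,z)$. It can therefore be computed by following a random geodesic from $x$. In particular,
\begin{equation}\label{eq:tight}
 \PP_x^i(h(z)=m)=\prod_{l<m}\frac{b_{i+l}}{b_l},\qquad
 \PP_x^i(h(z)=-m)=\prod_{l<m}\frac{c_{i-l}}{b_l}.
\end{equation}
The next lemma counts distant vertices against a small configuration, a technique that goes back to Terwilliger \cite{Ter85}.

\begin{lemma}\label{lem:pairs}
For distinct $w,w'\in N(x)$,
\begin{equation}\label{eq:pairs}
 \PP_x^i(w'\up\mid w\up)+\PP_x^{i+1}(w'\dn\mid w\dn)=
 \begin{cases}1,&w\sim w',\\ (b_i+c_{i+1}-\lambda-2)/b_1,&w\not\sim w'.\end{cases}
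\end{equation}
If $w\sim w'$, then $\PP_x^i(w\up\text{ and not }w'\up)$ is invariant under permutations of $x,w,w'$.
\end{lemma}
\begin{proof}
A vertex of $S_{i+1}(w)\cap S_i(w')$ has distance $i$ or $i+1$ from $x$. Dividing the size of this set by $|S_i(x)|b_i/k=|S_{i+1}(x)|c_{i+1}/k$ gives
\[
 \PP_x^i(h(w')=0\mid w\up)+\PP_x^{i+1}(h(w)=0\mid w'\dn).
\]
This sum thus depends only on $\dist(w,w')$, and it equals one when $w\sim w'$. The probabilities $\PP_x^i(w'\dn\mid w\up)$ and $\PP_x^{i+1}(w\up\mid w'\dn)$ also depend only on $\dist(w,w')$, and they vanish when $w\sim w'$. Hence the left side of \eqref{eq:pairs} depends only on $\dist(w,w')$ and equals one when $w\sim w'$. Its sum over $w'\ne w$ is $b_i+c_{i+1}-2$, which gives the other value.

For a vertex $u$ of a triangle, let $t(u)$ count the vertices at distance $i+1$ from $u$ and $i$ from the other two. Define $t'(u)$ with $i$ and $i+1$ interchanged. For distinct $u,u'$ in the triangle, $t(u)+t'(u')=|S_{i+1}(u)\cap S_i(u')|$ is constant. So $t$ is constant, and the last assertion follows.
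\end{proof}

\subsection{Construction of the vectors}
For the rest of this section assume $\lambda=o(k)$. When $\mu>1$, this is proved independently in Corollary~\ref{cor:lambda}. Call a length $m$ \emph{admissible} if $b_{m-1}=(1-o(1))k$. The lengths $1$ and $2$ are admissible. We may assume that one of the following cases holds:
\[
\begin{array}{ll}
 \text{(A)}\ \ \beta\to0;&\qquad\text{(B)}\ \ \beta\to1\text{ and }1-\beta=O(\alpha);\\[2pt]
 \text{(C)}\ \ \beta\to1\text{ and }\alpha=o(1-\beta);&\qquad\text{(D)}\ \ \beta\to\beta_0\in(0,1).
\end{array}
\]

\begin{proposition}\label{prop:vectors}
There are vectors $F_x(z)$, for $z$ at an admissible distance from $x$, in a Euclidean space depending on $x$. There is also a number $\gamma(xyz)$ for each triangle, independent of the order of its vertices. They have the following properties.
\begin{enumerate}[label=\textup{(V\arabic*)}]
\item For $w\in N(x)$ we have $\norm{F_x(w)}\approx1$. For distinct $w,w'\in N(x)$, the product $\ip{F_x(w)}{F_x(w')}$ is $\gamma(xww')+o(1)$ if $w\sim w'$, and at most $o(1)$ otherwise. It is $o(1)$ if $(w,x,w')$ is a corner of a quadrangle.
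\item If $xyz$ and $xyz'$ are distinct triangles and $z\not\sim z'$, then $\gamma(xyz)+\gamma(xyz')\le1+o(1)$.
\item If $\dist(x,z)=m\ge2$ is admissible and $w\in C(x,z)$, then
\[
 \norm{F_x(z)}^2\le m+o(1),\qquad
 \ip{F_x(w)}{F_x(z)}\ge1-|\ip{F_w(x)}{F_w(z)}|-o(1).
\]
\end{enumerate}
In cases \textup{(A)}, \textup{(B)} and \textup{(C)}, all lengths are admissible.
\end{proposition}
\begin{proof}
\emph{Case (A).} Apply interlacing to rows and columns $i$ and $i+2$ of the symmetrized intersection matrix, where $i\in I$. This gives $\theta_1\ge\min\{a_i,a_{i+2}\}$, so $\eta=1-\theta_1/k\to0$. Let $\omega_j$ be the standard sequence of $\theta_1$ \cite[Section~4.1]{BCN}, and put $d_j=(\omega_{j-1}-\omega_j)/\eta$. Then
\[
 d_1=1,\qquad b_jd_{j+1}=c_jd_j+k\omega_j.
\]
If $m$ is admissible, it follows that $d_1,\ldots,d_m\to1$. Scale the eigenspace representation so that $\norm{\hat x-\hat z}^2=(1-\omega_{\dist(x,z)})/\eta$. This is $\dist(x,z)+o(1)$ at admissible distances. Hence $F_x(z)=\hat z-\hat x$ and $\gamma=1/2$ satisfy (V1)--(V3).

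Suppose $\dist(x,z)=m\ge2$ is admissible. Every $w\in A(x,z)\cup C(x,z)$ has $\ip{F_x(w)}{F_x(z)}\ge1/2-o(1)$. By Cauchy--Schwarz, a coclique of such vertices has size at most $4m$. So $k-b_m\le4m(\lambda+1)=o(k)$, and $m+1$ is admissible.

\emph{Case (B).} Here and in case (C), all lengths are admissible because $\beta\to1$. Work in $L^2(\PP_x)$ and set
\[
 F_x(z)=\alpha^{-1/2}\,\one\{h(z)\le\dist(x,z)-2\},\qquad\gamma=0.
\]
The first term of \eqref{eq:pairs} tends to one, so the second tends to zero. This gives (V1) and (V2). Given the earlier steps, a step of a random geodesic lowers $h$ with probability at most $(1+o(1))\alpha$ and preserves it with probability $O(\alpha)$. Thus $\PP_x(h(z)\le m-2)\le(m+o(1))\alpha$. Since $w\dn$ implies $h(z)\le m-2$, (V3) follows.

\emph{Cases (C) and (D).} Put $\sigma^2=\beta(1-\beta)$, so that $\alpha=o(\sigma^2)$. In $L^2(\PP_x)$, set
\[
 F_x(z)=\sigma^{-1}\one\{z\text{ is not tight}\}\ \text{ in case (C)},\qquad
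 F_x(z)=\frac{\beta\dist(x,z)-h(z)}{\sigma}\ \text{ in case (D)}.
\]
The function $\rho(w,w')=\sigma^{-2}\PP_x(w\up\text{ and not }w'\up)$ is a pseudometric on $N(x)$, and $\ip{F_x(w)}{F_x(w')}\approx1-\rho(w,w')$. Put $\gamma(xww')=1-\rho(w,w')$, which is symmetric by Lemma~\ref{lem:pairs}. For distinct $w\not\sim w'$, equation \eqref{eq:pairs} gives
\[
 1-\PP_x^i(w'\up\mid w\up)\ge\frac{k+1-b_i-c_{i+1}}{b_1},
\]
so $\rho(w,w')\ge1-o(1)$. This proves the inequality in (V1), and (V2) is the triangle inequality.

In case (C), inner products are nonnegative, which completes (V1). Property (V3) follows from \eqref{eq:tight} and the fact that $w$ is tight whenever $z$ is.

In case (D), suppose $x,w,y,w'$ is a quadrangle. Then $w\up$ and $w'\up$ whenever $y$ is tight, which has probability $\beta^2+o(1)$. This completes (V1). For (V3), following a random geodesic shows that $h(z)$ is asymptotically binomial with parameters $m,\beta$. So $F_x(z)$ has mean $o(1)$ and squared norm $m+o(1)$. Let $H$ be the event $\dist(o,x)=\dist(o,w)$. Both $F_x(w)$ and $F_w(x)$ are approximately $(\one_H-1+\beta)/\sigma$ in their respective spaces. On $H$ the measures $\PP_x$ and $\PP_w$ coincide, and $F_x(z)=F_w(z)+\beta/\sigma$. Therefore
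\[
 \ip{F_x(w)}{F_x(z)}\approx\sigma^{-1}\EE_w\bigl[\one_H(F_w(z)+\beta/\sigma)\bigr]\approx\ip{F_w(x)}{F_w(z)}+1.\qedhere
\]
\end{proof}

In cases (C) and (D), averaging \eqref{eq:pairs} over the long interval $I$ also gives
\begin{equation}\label{eq:downdown}
 \PP_x(w\dn\text{ and }w'\dn)=\alpha(1-\beta)\bigl(1-\gamma(xww')+o(1)\bigr)\qquad(w\sim w').
\end{equation}

For $w\in C(x,z)$ and $\dist(x,z)\ge2$, call the triple $(x,w,z)$ \emph{good} if $\ip{F_w(x)}{F_w(z)}\approx0$. Every corner of a quadrangle is good, and so is the reverse of a good corner.

\begin{lemma}\label{lem:good}
Let $m\ge2$ be admissible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For almost every geodesic $x,w,\ldots,z$ of length $m$, the triple $(x,w,z)$ is good.
\item Let $\dist(x,z)=m$ and let $r$ be fixed. Suppose $(x,w_j,z)$ is good for $1\le j\le r$, and $\ip{F_x(w_j)}{F_x(w_l)}\le o(1)$ for $j\ne l$. Then $r\le m$. If $r=m$, then $F_x(z)\approx\sum_jF_x(w_j)$.
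\end{enumerate}
\end{lemma}
\begin{proof}
By (V1) and $\lambda=o(k)$, every $U\subseteq N(w)$ satisfies $\norm{\sum_{x\in U}F_w(x)}^2=o(k^2)$. Splitting $N(w)$ according to sign gives $\sum_{x\sim w}|\ip{F_w(x)}{F_w(z)}|=o(k)$, which proves (a). For (b), property (V3) gives $\norm{F_x(z)-\sum_jF_x(w_j)}^2\le m-r+o(1)$.
\end{proof}

\begin{lemma}\label{lem:admissible}
If $\lambda=0$, or if almost all corners lie in quadrangles, then all lengths are admissible.
\end{lemma}
\begin{proof}
Only case (D) needs proof. Since $c_j=o(k)$, it suffices to exclude $a_j=\Omega(k)$. Suppose this holds. Take $\dist(x,z)=j$, put $W=A(x,z)$, and let $X$ count the $w\in W$ with $w\dn$. Then $\EE_xX=(1+o(1))\alpha|W|$. We claim that, for a suitable $x$,
\[
 \EE_xX^2\le\alpha^2\bigl(|W|^2+o(k^2)\bigr).
\]

Let $\lambda=0$. By Cauchy--Schwarz, the sum of $\PP_x^i(w'\up\mid w\up)$ over distinct $w,w'\in W$ is at least $|W|^2b_i/k-|W|$. The right side of \eqref{eq:pairs} is at most $(b_i+c_{i+1})/k$. So the sum of $\PP_x^{i+1}(w'\dn\mid w\dn)$ is at most $|W|^2c_{i+1}/k+|W|$. The claim follows because $\alpha k\to\infty$.

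Under the second hypothesis, choose $x$ so that almost all pairs $w,w'\in N(x)$ lie in a quadrangle $x,w,y,w'$. Such a pair satisfies
\[
 \PP_x(w\dn\text{ and }w'\dn)\ge\PP_x(h(y)=-2)=(1+o(1))\alpha^2.
\]
The sum of these probabilities over $N(x)\times N(x)$ is $(1+o(1))\alpha^2k^2$. Subtracting the pairs outside $W\times W$ proves the claim.

By Chebyshev's inequality, $X>0$ a.a.s. But $X=0$ whenever $z$ is tight, and this has probability at least $\beta^j-o(1)$.
\end{proof}

\begin{reptheorem}{thm:trianglefree}
For every $m\ge2$ there is a constant $K_m$ such that every triangle-free distance-regular graph with $c_m>m$ satisfies $D\le K_m\log k$.
\end{reptheorem}
\begin{proof}
Otherwise there is a sequence as above with $\lambda=0$ and $c_m>m$. By Lemma~\ref{lem:admissible}, $m$ is admissible. Choose a random pair $x,z$ at distance $m$ and $m+1$ distinct random vertices of $C(x,z)$. They are pairwise nonadjacent and a.a.s.\ give good triples. This contradicts Lemma~\ref{lem:good}(b).
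\end{proof}

\subsection{Twins}
Call distinct $w,w'\in N(x)$ \emph{twins at $x$} if $F_x(w)\approx F_x(w')$. Equivalently, $w\sim w'$ and $\gamma(xww')\approx1$. By the symmetry of $\gamma$, the vertices $x,w'$ are then twins at $w$. The twins of a given vertex are pairwise adjacent. Twins occur only in cases (C) and (D).

\begin{lemma}\label{lem:twins}
Suppose all lengths are admissible, and fix $j\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $w,w'$ are twins at $x$, then $F_v(w)\approx F_v(w')$ for almost all $v\in S_j(x)$.
\item Let $\dist(x,v)=j$, and put $R(z)=C(x,z)\cap B(x,v)$ for $z\in B(v,x)$. If almost all the sets $R(z)$ are nonempty, then only $o(k)$ of them contain a pair of twins at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume case (C) or (D).

(a) Let $E$ be the event $\dist(o,w)\ne\dist(o,w')$. Then $\PP_x(E)=o(\sigma^2)$, and $\PP_x^i(E)=O(\sigma^2)$ for $i$ near $I$. The average of $\PP_v$ over $v\in S_j(x)$ is a mixture of the laws $\PP_x^i$ with $i$ within $j$ of $I$. Each has weight at most $(2j+1)/|I|$. Thus the average of $\PP_v(E)$ is $o(\sigma^2)$. For almost all $v$, both $w$ and $w'$ have distance $j+1$ from $v$. In that case $\norm{F_v(w)-F_v(w')}^2\le\sigma^{-2}\PP_v(E)$.

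(b) Condition $\PP_x$ on the event that $v$ is tight, whose probability is bounded below. Then $C(x,o)\subseteq B(x,v)$. By distance regularity, all $w\in B(x,v)$ are equally likely to satisfy $w\dn$. This probability is therefore $(1+o(1))\alpha$. For twins, both events occur with probability $o(\alpha)$, by \eqref{eq:downdown}. If $w\in R(z)$ and $w\dn$, then $z\in C(v,o)$. Suppose $t$ of the sets $R(z)$ contain twins. Then the expected size of $C(v,o)$ is at least $(k+t-o(k))\alpha$. This size is $(1+o(1))\alpha k$, so $t=o(k)$.
\end{proof}

\section{Common neighbours of vertices at distance two}\label{sec:local}
From now on, $\mu>1$. We show that $\mu\in\{2,4,6\}$ and that almost all corners lie in quadrangles. Put $N(x,y)=N(x)\cap N(y)$. We shall establish the following property.
\begin{enumerate}[label=\textup{(Q)}]
\item If $\dist(x,z)=2$, then each vertex of $N(x,z)$ is nonadjacent to at most one other vertex of $N(x,z)$.
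\end{enumerate}

\subsection{Large cliques}
The use of large cliques below follows the tradition of Bose and Laskar \cite{BL}. A vertex outside a maximal clique has at most $\mu$ neighbours in it. Hence two maximal cliques share at most $\mu$ vertices.

Let $xy$ be an edge. Since $G[N(x)]$ is $\lambda$-regular, the number $e(xy)$ of ordered pairs of distinct nonadjacent vertices in $N(x,y)$ equals the number of induced paths of length two from $y$ in $G[N(x)]$. Under (Q), therefore,
\begin{equation}\label{eq:nonedges}
 (\mu-2)b_1\le e(xy)\le(\mu-1)b_1.
\end{equation}

\begin{lemma}\label{lem:clique}
Let $U$ be a set of $u$ vertices, where $\mu=o(u)$. If $U$ contains $o(u^2)$ nonadjacent pairs, then it contains a clique of size $(1-o(1))u$. If $U$ spans $\Omega(u^2)$ edges, then it contains a clique of size $\Omega(u)$.
\end{lemma}
\begin{proof}
Two vertices that each miss fewer than $u/3$ vertices of $U$ have more than $\mu$ common neighbours, so they are adjacent. This proves the first assertion. For the second, take a subgraph of minimum degree $\Omega(u)$. It has at most $\mu u^2$ induced paths of length two. So some neighbourhood in it has $o(u^2)$ nonadjacent pairs, and the first assertion applies.
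\end{proof}

For distinct maximal cliques $K,K'$, let $Z(K,K')$ be the set of edges between $K\setminus K'$ and $K'\setminus K$.

\begin{lemma}\label{lem:matching}
Under \textup{(Q)}, the set $Z(K,K')$ is a matching or has at most $3\mu^2$ edges.
\end{lemma}
\begin{proof}
Suppose $q\in K'\setminus K$ has two neighbours $p_1,p_2\in K\setminus K'$. Let $pq'$ be any edge of $Z(K,K')$, with $p\in K$. If $p\not\sim q$, then $p_1,p_2,q'\in N(p,q)$, so $q'$ is adjacent to $p_1$ or $p_2$. Thus $3\mu$ vertices cover $Z(K,K')$, and each lies on at most $\mu$ of its edges.
\end{proof}

The next lemma uses the following recognition theorem \cite[Theorem~9.1.3]{BCN}. Suppose every local graph of a connected graph is an $s\times t$ grid, and vertices at distance two have at most four common neighbours. Then the graph is a Johnson graph or a quotient of some $J(2d,d)$. In the latter case $s=t$.

\begin{lemma}\label{lem:grid}
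Suppose $\mu k=o(\lambda^2)$. Then $G$ contains a quadrangle. If also $\mu>2$ and \textup{(Q)} holds, then $G$ is a Johnson graph.
\end{lemma}
\begin{proof}
We treat together the case in which $G$ has no quadrangle and the case in which $\mu>2$ and (Q) holds. In both cases (Q) holds, and nonadjacent vertices of $H=G[N(x)]$ have at least $\mu/3$ common neighbours in $H$. Note that $\mu=o(\lambda)$.

By \eqref{eq:nonedges} and Lemma~\ref{lem:clique}, every vertex of $H$ lies in a maximal clique of $H$ of size $(1-o(1))\lambda$. Call these cliques rows. As $H$ is $\lambda$-regular and not complete, the rows partition $H$ and there are at least two of them. In particular, $b_1=\Omega(k)$. By \eqref{eq:nonedges}, each vertex has at most $r=O(\mu k/\lambda)$ neighbours in other rows.

The graph $H$ has at least $\mu kb_1/3$ directed induced paths of length two. At most $kr^2=o(\mu k^2)$ of them use no edge of a row. Each of the others lies in the union of two rows. Pairs of rows not joined by a matching contribute $O((k/\lambda)^2\mu^2\lambda)=o(\mu k^2)$ paths, by Lemma~\ref{lem:matching}. The remaining pairs contribute at most $2k^2$. Hence $\mu=O(1)$ and $r=o(\lambda)$.

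Let $K,K'$ be distinct rows and let $p\in K$. At most $r\mu=o(\lambda)$ vertices of $K'$ have a common neighbour with $p$ in a third row. So if $p$ has no neighbour in $K'$, then almost every vertex of $K'$ has one in $K$. In any case, $K$ and $K'$ are joined by a matching of size $(1-o(1))\lambda$. This produces quadrangles, and the first assertion is proved.

Moreover, for almost every corner $(p,x,q)$, the vertex $x$ has exactly two neighbours in $N(p,q)$, and they are nonadjacent. By (Q), $\mu\le4$. If $\mu=3$, these two neighbours would give corners of a different kind, which is impossible. So $\mu=4$. Nonadjacent vertices of $H$ now have at least two common neighbours in $H$, and the previous paragraph shows that all the matchings are perfect.

Let $q,q'$ be distinct neighbours of $p$ outside its row. If $q\not\sim q'$, they have two common neighbours in their own rows. Neither is adjacent to $p$, contrary to (Q). So $q\sim q'$, and $H$ is a grid. It has $o(\lambda)$ rows and is not square, so $G$ is a Johnson graph.
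\end{proof}

\begin{corollary}\label{cor:lambda}
We have $\lambda=o(k)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:window}, $\mu=o(k)$. If $\lambda=\Omega(k)$, then Lemma~\ref{lem:grid} gives a quadrangle, and \eqref{eq:terwilliger} bounds $D$.
\end{proof}

The results of Section~\ref{sec:vectors} are now available.

\begin{lemma}\label{lem:wheel}
Property \textup{(Q)} holds. Furthermore, let $y$ be adjacent to all vertices of a quadrangle $z,u,z',u'$, and suppose $(z,y,z')$ is good. Then the values of $\gamma$ on any two consecutive triangles around $y$ have sum $1+o(1)$.
\end{lemma}
\begin{proof}
Suppose $u\in N(x,z)$ is nonadjacent to two other vertices $w,w'\in N(x,z)$. By Lemma~\ref{lem:good}(b),
\[
 F_x(u)+F_x(w)\approx F_x(z)\approx F_x(u)+F_x(w').
\]
So $w\sim w'$ and $\gamma(xww')\approx1$. In the same way $\gamma(zww')\approx1$, contrary to (V2).

For the second assertion, $F_z(z')\approx F_z(u)+F_z(u')$. Thus (V3) gives $\gamma(yzu)+\gamma(yzu')\ge1-o(1)$, and the same holds with $z'$ in place of $z$. By (V2), each of the four consecutive sums is at most $1+o(1)$. Hence all four are $1+o(1)$.
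\end{proof}

\subsection{The case \texorpdfstring{$\mu>2$}{mu>2}}
If $\mu>2$, then $\mu k=O(\lambda^2)$ by \eqref{eq:nonedges}. In view of Lemma~\ref{lem:grid}, one range remains. Given $\eps>0$, a \emph{line} is a maximal clique with at least $\eps\lambda$ vertices. A triangle is \emph{loose} if it lies in no line. For an edge $xy$, let $W(x,y)$ be the set of $z$ for which $xyz$ is a loose triangle.

\begin{proposition}\label{prop:large}
Suppose $\mu>2$ and $\mu k=\Theta(\lambda^2)$. Then $\mu\in\{4,6\}$, and almost all corners lie in quadrangles.
\end{proposition}
\begin{proof}
Here $\mu=o(\lambda)$. A \emph{diamond} is a quadruple $(x,y,z,z')$ with $x\sim y$ and with $z,z'\in N(x,y)$ distinct and nonadjacent. There are $\Theta(|G|k\lambda^2)$ diamonds. By (Q), each corner $(z,x,z')$ extends to $\mu-2$ or $\mu-1$ of them. In particular, a negligible set of corners accounts for a negligible set of diamonds.

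\emph{Step 1: loose triangles are rare.} Let $\eps\to0$ with $\mu=o(\eps^2\lambda)$. By inclusion--exclusion, an edge lies on at most $2/\eps$ lines. So each $z\in W(x,y)$ has at most $2\mu/\eps$ neighbours in $N(x,y)\setminus W(x,y)$. Applying Lemma~\ref{lem:clique} to $W(x,y)$ gives
\begin{equation}\label{eq:loose}
 \sum_{z\in W(x,y)}|N(z)\cap N(x,y)|=o(\lambda^2).
\end{equation}

Let $U(x,y)=\{z\in N(x,y):\gamma(xyz)\ge1/3\}$. By (V1) and Cauchy--Schwarz, a maximum coclique in this set has at most nine vertices. The vertices adjacent to just one given member of that coclique form a clique with it. At most $36\mu$ vertices are adjacent to two members. Hence $U(x,y)$ is covered by at most nine lines through $xy$ and $o(\lambda)$ further vertices. The same argument works with any fixed positive threshold in place of $1/3$. Consequently, all but $o(|G|k\lambda)$ loose triangles have $\gamma\le o(1)$.

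Suppose a positive proportion of the triangles are loose. By \eqref{eq:loose}, a positive proportion of the diamonds have $z,z'\in W(x,y)$. Choose such a diamond and a vertex $w\in N(z,z')\setminus\{x,y\}$ at random. The corners from $z$ to $z'$ through $x$, $y$ and $w$ are a.a.s.\ good. Lemma~\ref{lem:good}(b) gives $F_z(z')\approx F_z(x)+F_z(y)$, and so
\[
 \ip{F_z(w)}{F_z(x)}+\ip{F_z(w)}{F_z(y)}\ge1-o(1).
\]
Add the same inequality at $z'$. By (V1) and (V2), the two terms involving $x$ have sum at most $1+o(1)$ if $w\sim x$, and at most $o(1)$ otherwise. The same holds for $y$. Hence $w\in N(x,y)$ and $\gamma(ywz)+\gamma(ywz')\ge1-o(1)$. By symmetry, there are $\Omega(\mu|G|k\lambda^2)$ choices with $w\in N(x,y)$ and $z\in U(y,w)$.

We bound this number from above. If $z$ is one of the further vertices of $U(y,w)$, there are $o(|G|k\lambda)$ choices for $y,w,z$, at most $\lambda$ for $z'$, and at most $\mu$ for $x$. Otherwise, \eqref{eq:loose} leaves $o(|G|k\lambda^2)$ choices for $x,y,z',w$. The vertex $z$ then lies on one of nine lines through $yw$. That line misses $x$, because $xyz$ is loose, so there are at most $9\mu$ choices for $z$. Both counts are $o(\mu|G|k\lambda^2)$, a contradiction.

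This holds however slowly $\eps$ tends to zero. So we can make the proportion of loose triangles arbitrarily small by taking a small \emph{fixed} $\eps$, as we do from now on. Every edge then lies on $O(1)$ lines, and every vertex on $O(k/\lambda)$ lines. A \emph{crossing} is a quadruple $(x,y,K,K')$ in which $K,K'$ are distinct lines through the edge $xy$. There are $\Theta(|G|k)$ crossings, and each carries $\Theta(\lambda^2)$ diamonds.

\emph{Step 2: almost all crossings have $K\cap K'=\{x,y\}$.} Fix $y$. Give two distinct lines $K,K'$ through $y$ the weight $|K\cap K'|-1$ if this is at least two, and weight zero otherwise. Suppose the total weight is $\Omega(k)$. Then the weight matrix has an eigenvalue $\Omega(\lambda)$, and its fourth power has trace $\Omega(\lambda^4)$. This trace counts closed walks $K_1,K_2,K_3,K_4$ together with vertices
\[
 p\in K_1\cap K_2,\quad w\in K_2\cap K_3,\quad q\in K_3\cap K_4,\quad u\in K_4\cap K_1
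\]
other than $y$. Let $w'$ be the successor of $w$ in a fixed cyclic order of $(K_2\cap K_3)\setminus\{y\}$. For each of the pairs $pq$, $uw$ and $uw'$, its two vertices are equal or adjacent in only $O(k\lambda\mu^2)=o(\lambda^4)$ configurations. Any other configuration violates (Q) in $N(p,q)$. So the total weight is $o(k)$, as required.

It follows that $\Omega(k)$ different pairs of lines pass through some vertex. Hence $k=O(k^2/\lambda^2)$, which gives $\mu=O(1)$ and $k=\Theta(\lambda^2)$.

\emph{Step 3: the shape of a diamond.} Choose a crossing and vertices $z\in K$, $z'\in K'$ at random. Call a vertex \emph{matched} if it lies on an edge of $Z(K,K')$. A vertex of $N(x,y)\setminus(K\cup K')$ is adjacent to both members of only $O(1)$ pairs $z,z'$. So, a.a.s., the vertices of $N(z,z')$ adjacent to both $x$ and $y$ are exactly the partners of $z$ and $z'$ in $Z(K,K')$. By Lemma~\ref{lem:matching}, there are a.a.s.\ at most two such vertices, and they are nonadjacent. By (Q), there are at least $\mu-4$. Thus $\mu\le6$. If $\mu=3$, then $|Z(K,K')|=O(1)$, since two edges of a matching would give a nonadjacent pair with four common neighbours.

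We claim that
\begin{equation}\label{eq:sum}
 \gamma(xyz)+\gamma(xyz')\approx1.
\end{equation}
By Lemma~\ref{lem:wheel}, this holds when $x$ or $y$ has a nonneighbour in $N(z,z')$. That covers everything except the case in which $\mu=4$ and both $z$ and $z'$ are matched. If $K$ and $K'$ each have $\Omega(\lambda)$ unmatched vertices, this case follows from the others by comparing with random unmatched vertices on the two lines.

So let $\mu=4$, and suppose that in a positive proportion of crossings almost all of $K$ is matched. Choose such a crossing and an edge $pq\in Z(K,K')$, with $p\in K$, at random. Each triangle arises as $ypq$ in $O(1)$ ways. By Step~1, with probability bounded below, $ypq$ lies in a maximal clique $K''$ of size $\Omega(\lambda)$. Only $O(1)$ choices of $pq$ have $x\in K''$, so we may assume $xq\in Z(K,K'')$. There are $O(|G|k)$ quadruples $(y,p,K,K'')$. Those with $|Z(K,K'')|=o(\lambda)$ therefore account for a negligible share of the choices. Thus, for some choice, $Z(K,K'')$ is a matching of size $\Omega(\lambda)$. Now take a vertex of $K\setminus\{x,y,p\}$ with distinct partners in $K'$ and $K''$. It is nonadjacent to $q$, and its common neighbours with $q$ include $x,y,p$ and the two partners. This contradicts $\mu=4$ and proves \eqref{eq:sum}.

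\emph{Step 4: almost every edge lies on two lines.} By \eqref{eq:nonedges}, every clique through an edge misses $\Omega(\lambda)$ of its common neighbours, with a constant independent of $\eps$. By Step~1, \eqref{eq:sum} holds for almost all diamonds. It follows that $\gamma(xyz)\approx\gamma(xyz^*)$ for random vertices $x,y,z,z^*$ of a random line $K$. Since $\gamma$ is symmetric, it is approximately a constant $\gamma_K$ on almost all triples of $K$.

Suppose a positive proportion of the edges lie on three lines, and choose such an edge $xy$ at random. By \eqref{eq:sum}, each of the three lines has $\gamma_K\approx1/2$. Choose three random vertices $z$ on each line, and let $S$ be the sum of the nine vectors $F_y(z)$. Then $\ip{F_y(x)}{S}\approx9/2$ and $\norm S^2\le18+o(1)$. This contradicts Cauchy--Schwarz.

As $\eps$ was arbitrarily small, two cliques cover all but $o(\lambda)$ common neighbours of almost every edge. Both have size $\Omega(\lambda)$. So, for a suitable fixed $\eps$, almost every edge is \emph{regular} in the following sense. It lies on exactly two lines, they meet only in that edge, and their sizes have sum $\lambda+o(\lambda)$.

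\emph{Step 5: the graph of lines.} For a random vertex $y$, let $X$ be the graph on the lines through $y$, in which two lines are adjacent if they meet in a regular edge $xy$. Identify this edge of $X$ with $x\in N(y)$. A.a.s., $X$ has $\Theta(\lambda)$ vertices and $(1-o(1))k$ edges. Also, all but $o(k\lambda)$ edges of $G[N(y)]$ join two edges of $X$ with a common end. This gives two properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Almost all vertices of $X$ have degree $\Omega(\lambda)$. On almost every edge, the two degrees have sum $\lambda+o(\lambda)$.
\item For almost all pairs of edges $p,q$ of $X$, the neighbours of $y$ in $N(p,q)$ are exactly the edges of $X$ joining $p$ to $q$. Two of them are adjacent in $G$ exactly when they share an end. By (Q), their number is $\mu-2$ or $\mu-1$.
\end{enumerate}
By the induced removal lemma \cite{AFKS}, finitely many induced subgraphs of density $o(1)$ can be eliminated from $X$ by changing $o(\lambda^2)$ adjacencies. After deleting $o(\lambda)$ vertices, we may also assume minimum degree $\Omega(\lambda)$. These changes affect only a negligible proportion of pairs of edges.

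Let $\mu=3$. By Step~3 and (ii), we may assume that $X$ has no triangle and no induced $2K_2$. Such a graph, having no isolated vertices, is bipartite or a blow-up of the pentagon \cite{CGTT}. In the bipartite case, the neighbourhoods on each side are nested. So each side has $\Omega(\lambda)$ vertices adjacent to the whole other side, and (i) forces $X$ to be almost complete bipartite. In the other case, a class of size $o(\lambda)$ can be deleted, which returns us to the bipartite case. If there is no such class, (i) forces the five classes to have almost equal sizes. In either case, at least $3/5-o(1)$ of the pairs of edges are joined by two edges. On the other hand, Step~3 and (Q) show that $N(p,q)$ induces a path for almost all pairs at distance two. So the centre has two neighbours in $N(p,q)$ for only $1/3+o(1)$ of all corners. This contradicts (ii).

Let $\mu\ge4$. Suppose $X$ has $\Omega(\lambda^3)$ triples $u,v,w$ in which $uv$ is the only edge. Choose one at random, together with a random neighbour $w'$ of $w$. By (ii), a.a.s.\ $w'$ is adjacent to $u$ and $v$. Applying (i) to $uw'$ and $ww'$ shows that $u$ and $w$ have almost equal degrees. Hence $u$ has only $o(\lambda)$ neighbours that are not adjacent to $w$. Since $v$ is such a neighbour, this is a contradiction. We may therefore assume that $X$ is complete multipartite.

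If $\mu=4$, then $N(p,q)$ induces $K_4$, $K_4$ minus an edge, or a quadrangle. The first is rare by Step~3. The second has a vertex with exactly two neighbours, which are adjacent. This is rare by (ii): in a complete multipartite graph, if exactly two edges join two disjoint edges, then they are disjoint. So almost all corners lie in quadrangles.

If $\mu\ge5$, then by (ii) we may also assume that $X$ has no quadrangle. So at most one part has more than one vertex, and by (i) that part has size $o(\lambda)$. Hence, for almost every corner $(p,y,q)$, the neighbours of $y$ in $N(p,q)$ form a quadrangle. For $\mu=5$ this is impossible, since those four vertices would each have only three neighbours in $N(p,q)$. For $\mu=6$, it shows that $y$ has a nonneighbour in $N(p,q)$, so the corner lies in a quadrangle.
\end{proof}

\subsection{The case \texorpdfstring{$\mu=2$}{mu=2}}
Here $N(x,y)$ induces a disjoint union of cliques for each edge $xy$. Equivalently, every triangle lies in a unique maximal clique.

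\begin{proposition}\label{prop:two}
If $\mu=2$, then almost all corners lie in quadrangles.
\end{proposition}
\begin{proof}
Suppose not. A corner $(w,x,y)$ outside all quadrangles gives an induced path $w,x',y$ in $G[N(x)]$. Counting these paths gives $k=O(\lambda^2)$. Brouwer and Neumaier \cite{BN} proved that a connected noncomplete $\lambda$-regular graph, in which nonadjacent vertices have at most one common neighbour, has at least $\lambda(\lambda+3)/2$ vertices. Hence $k=\Theta(\lambda^2)$.

Take $\eps=\lambda^{-1/10}$. There are $O(\lambda^{6/5})$ lines through a vertex $x$. For each edge $xx'$ on at least two lines, join two of those lines. The resulting graph is simple and has no $4$-cycle, because $\mu=2$. So only $O(\lambda^{9/5})=o(k)$ edges at $x$ lie on two lines. All other edges satisfy $e(xx')\le2\lambda|W(x,x')|$. Hence a positive proportion of edges have $|W(x,x')|=\Omega(\lambda)$. Call $w,y\in N(x)$ \emph{linked} if they are distinct, nonadjacent, and both lie in $W(x,x')$ for some $x'$. There is then a fixed $\delta>0$ such that two random neighbours of a random vertex are linked with probability at least $\delta$.

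We first exclude case (D). By (V2), the triangles on an edge with $\gamma>2/3$ lie in one clique. So $\Omega(|G|k\lambda)$ loose triangles have $\gamma\le2/3$. By \eqref{eq:downdown}, some set $C(x,o)$, of size $c=(1+o(1))\alpha k$, spans $\Omega(c\lambda)$ edges that form loose triangles with $x$. These edges give $\Omega(c\lambda^2)$ induced paths of length two. No two of these paths have the same ends, so $c=\Omega(\lambda^2)=\Omega(k)$. This contradicts $\alpha\to0$. Thus all lengths are admissible.

Fix $m\ge2$ and put $r=\min\{c_m,m^2\}$. Choose at random $x$, then $z\in S_m(x)$, then distinct $w_1,\ldots,w_r\in C(x,z)$, and finally $y\in N(x)$. Let $\nu$ count the $w_j$ linked to $y$, so that $\EE\nu\ge\delta r$. For each such $w_j$, let $x_j$ be the common neighbour of $w_j$ and $y$ other than $x$.

The vertices $x_j$ are a.a.s.\ distinct and pairwise nonadjacent. To see this, fix $x,w_j,w_l$. If $x_j=x_l$, there are at most $\eps\lambda$ choices for this vertex and at most $\lambda$ for $y$. If $x_j\sim x_l$, then $y$ lies in the maximal clique containing $x,x_j,x_l$, which is not a line and misses $w_j$. So $w_j\not\sim x_l$, and $x_l$ determines $x_j$. There are again at most $\eps\lambda^2=o(k)$ choices for $y$.

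A.a.s.\ $\dist(y,z)=m+1$, and then $x_j\in C(y,z)$. Replacing $x$ by the other common neighbour of $y$ and $w_j$ permutes the geodesics. So the triples $(y,x_j,z)$ are a.a.s.\ good, and Lemma~\ref{lem:good}(b) gives $\nu\le m+1$. For every sufficiently large fixed $m$, it follows that
\begin{equation}\label{eq:linear}
 r=c_m\le(m+2)/\delta.
\end{equation}
Given $y$ and $z$, the vertex $x$ is uniform in $C(y,z)$. Two nonadjacent vertices of $C(y,z)$ have at most one common neighbour in that set. Hence $\EE[\nu(\nu-1)]\le c_{m+1}+o(1)$, and for large $m$,
\[
 c_{m+1}\ge\delta c_m(\delta c_m-1)-o(1).
\]
By \eqref{eq:doubling}, $c_m\ge\sqrt{m/2}$. Applying the last display twice contradicts \eqref{eq:linear} at $m+2$ when $m$ is large.
\end{proof}

\section{Growth of the intersection numbers}\label{sec:growth}
\begin{reptheorem}{thm:main}
For every $m\ge2$ there is a constant $K_m$ with the following property. If a distance-regular graph with $c_2>1$ satisfies $D>K_m\log k$, then $c_2\in\{2,4,6\}$ and
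\[
 c_j=j+\binom j2(c_2-2)\qquad(1\le j\le m).
\]
\end{reptheorem}

Suppose the theorem fails, and let $G$ run through counterexamples with $D/\log k\to\infty$. None of them is a Johnson graph. By Section~\ref{sec:local}, we may assume that $\mu\in\{2,4,6\}$ is constant, that (Q) holds, and that almost all corners lie in quadrangles. If $\mu>2$, then $k=\Theta(\lambda^2)$. By Lemma~\ref{lem:admissible}, all lengths are admissible. In particular, a random walk of fixed length is a.a.s.\ a geodesic. Put
\[
 f(n)=n+\binom n2(\mu-2).
\]
From now on, $m$ denotes the least index with $c_m\ne f(m)$. We may assume that it is constant, and clearly $m\ge3$.

\subsection{Transport along quadrangles}
We move edges along geodesics through quadrangles, as in \cite{Ter83}. By (Q), each corner lies in at most one quadrangle. For a geodesic $x=x_0,\ldots,x_n=z$ and $0<j<n$, the \emph{flip} $s_j$ replaces $x_j$ by the fourth vertex of the quadrangle on $(x_{j-1},x_j,x_{j+1})$. If there is no such quadrangle, it does nothing. Each flip is an involution, so it preserves the uniform law.

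Define the \emph{directions} $w_1,\ldots,w_n$ of the geodesic by taking $w_j$ to be the vertex following $x$ after applying $s_{j-1},\ldots,s_1$ in this order. Thus $w_1=x_1$. For a random geodesic, each $w_j$ is uniform in $C(x,z)$, and $(x,w_j,z)$ is a.a.s.\ good.

The direction $w_j$ depends only on $x_0,\ldots,x_j$. Given $x_0,\ldots,x_{j-1}$, it is an injective function of $x_j$ wherever all the required quadrangles exist. Hence, up to $o(1)$ in total variation, the directions are independent random neighbours of $x$, and $w_n$ is independent of $x_1,\ldots,x_{n-1}$. So a.a.s.\ the directions form a coclique and $w_n\in B(x,x_{n-1})$. Lemma~\ref{lem:good}(b) gives
\begin{equation}\label{eq:directions}
 F_x(x_j)\approx F_x(w_1)+\cdots+F_x(w_j).
\end{equation}

\begin{lemma}\label{lem:kinds}
A random vertex $w\in C(x,z)$ is a.a.s.\ a direction, or adjacent to at least two directions, or a twin of a direction.
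\end{lemma}
\begin{proof}
By (V3) and \eqref{eq:directions}, $\sum_j\ip{F_x(w)}{F_x(w_j)}\ge1-o(1)$. Now apply (V1).
\end{proof}

\begin{lemma}\label{lem:lower}
We have $c_m>f(m)$. For $2\le n<m$, the vertex $x_1$ a.a.s.\ has at most $(n-1)(\mu-2)/2$ twins at $x_0$ in $C(x_0,x_n)$.
\end{lemma}
\begin{proof}
Let $2\le n\le m$. The set $C(x_1,x_n)$ has $f(n-1)$ vertices, and a.a.s.\ it contains a coclique $u_1,\ldots,u_{n-1}$. For each $u\in C(x_1,x_n)$, the set $N(x_0,u)$ lies in $C(x_0,x_n)$ and a.a.s.\ splits into nonadjacent pairs. By (Q), the vertices paired with $x_1$ for different $u$ are distinct.

The sets $N(x_0,u_j)\cap N(x_1)$ have size $\mu-2$. They are a.a.s.\ disjoint, because only $O(\lambda)=o(k)$ neighbours of $x_1$ are adjacent to a vertex of $N(u_j,u_l)\cap N(x_1)$. Consequently,
\[
 c_n\ge1+f(n-1)+(n-1)(\mu-2)=f(n).
\]
This gives $c_m>f(m)$. For $n<m$ equality holds, so the neighbours of $x_1$ in $C(x_0,x_n)$ split into $(n-1)(\mu-2)/2$ nonadjacent pairs. Each pair contains at most one twin of $x_1$.
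\end{proof}

\subsection{The cases \texorpdfstring{$\mu=4$ and $\mu=6$}{mu=4 and mu=6}}
\begin{proof}[Proof of Theorem~\ref{thm:main} for $\mu>2$]
Take a random geodesic of length $m$ from $x$ to $z$. A.a.s., any two directions have exactly $\mu-2$ common neighbours in $N(x)$. These split into nonadjacent pairs, and none of them is adjacent to a third direction. So at most $f(m)$ vertices are of the first two kinds in Lemma~\ref{lem:kinds}. Since $c_m>f(m)$, some direction $w_j$ has a twin $w'$ that is adjacent to no other direction.

Let $l\ne j$, and let $u,u'$ be nonadjacent common neighbours of $w_j$ and $w_l$ in $N(x)$. By (Q) applied to $N(u,u')$, the vertex $w'$ misses one of them, say $u$. Then $\gamma(xw_ju)\le o(1)$. By Lemma~\ref{lem:wheel}, $u$ is a twin of $w_l$ and $u'$ is a twin of $w_j$. Now $w_l$ has a twin that misses every third direction, so the argument applies to all remaining pairs of directions.

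Thus, for almost every $w\in C(x,z)$, the vector $F_x(w)$ is approximately one of the $m$ almost orthonormal vectors $F_x(w_j)$. Call the index $j$ the \emph{type} of $w$. By symmetry, almost every vertex of $C(z,x)$ has one of $m$ types at $z$.

For a random $w\in C(x,z)$, at most $m-1$ types occur in $C(z,w)$, by Lemma~\ref{lem:good}(b). By Lemma~\ref{lem:lower}, each occurs at most
\[
 \ell=1+\frac{(m-2)(\mu-2)}2=\frac{f(m-1)}{m-1}
\]
times. So a.a.s.\ exactly $m-1$ types occur, each exactly $\ell$ times.

Choose $w,w'\in C(x,z)$ independently, and then $v\in C(z,w)$, at random. Let $E$ be the event that $w,w'$ are twins at $x$ and some $v'\in C(z,w')$ has the same type as $v$. The sets $C(z,w)$ and $C(z,w')$ share at least $m-2$ types, so
\begin{equation}\label{eq:event}
 \PP(E)\ge\frac{m-2}{m-1}\left(\frac1m-\frac1{c_m}\right)-o(1).
\end{equation}

We claim that $E$ a.a.s.\ implies $w'\in C(x,v)$. Suppose $E$ holds and $w'\notin C(x,v)$. Then $v,v'$ are twins at $z$, and $\dist(v,w')=m-1$. The triple $(z,v',w')$ is a.a.s.\ good, and $z,v$ are twins at $v'$. So $(v,v',w')$ is good. Since $z,v'$ are twins at $v$ and $(z,v,x)$ is good,
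\[
 \ip{F_v(z)}{F_v(w')}\ge1-o(1),\qquad\ip{F_v(z)}{F_v(x)}\approx0.
\]
In particular, $\norm{F_v(x)-F_v(w')}\ge1/2$. But $x,w'$ are twins at $w$. By Lemma~\ref{lem:twins}(a), for almost all $x,w,v$, only $o(\lambda)$ twins $w'$ satisfy this inequality. Each leaves $f(m-1)$ choices for $v'$ and at most $\lambda$ for $z$. This accounts for only $o(\lambda^2)=o(k)$ choices of $z$, and the claim follows.

By Lemma~\ref{lem:lower}, $\PP(E)\le(\ell-1)/c_m+o(1)$. Comparing with \eqref{eq:event} gives $c_m\le f(m)+o(c_m)$. This contradicts $c_m\ge f(m)+1$.
\end{proof}

\subsection{The case \texorpdfstring{$\mu=2$}{mu=2}}
Now $f(n)=n$. For a random geodesic of any length $n$, a.a.s.\ no two directions have a common neighbour in $N(x)$. By Lemma~\ref{lem:kinds}, almost every vertex of $C(x,z)$ again has one of $n$ types, and the same holds for $C(z,x)$. Put $v=x_{n-1}$. The last direction a.a.s.\ lies in $C(x,z)\cap B(x,v)$. So Lemma~\ref{lem:twins}(b) shows that, a.a.s.,
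\begin{equation}\label{eq:notwins}
 C(x,z)\cap B(x,v)\text{ contains no pair of twins at }x.
\end{equation}

\begin{lemma}\label{lem:square}
For every fixed $n\ge2$, eventually $c_n\le n^2$.
\end{lemma}
\begin{proof}
Suppose $c_n>n^2$. Choose a random pair $x,z$ at distance $n$ and two independent random geodesics between them. Let $w,w'$ be their last directions, and let $v,v'$ be their penultimate vertices. With probability at least $n^{-2}-o(1)$, the types of $w,w'$ agree and the types of $v,v'$ agree. We have $w=w'$ with probability $1/c_n$. So, with probability at least some fixed $\delta>0$, the types agree and $w,w'$ are twins. On this event, \eqref{eq:notwins} gives $w'\notin B(x,v)$, while $\dist(w',v')=n$. Hence $v,v'$ are twins at $z$ and $w'\in A(x,v)$.

Condition on the part of the first geodesic from $x$ to $v$. Apart from a negligible set of choices, its endpoint is an injective function $z(w)$ of $w\in N(x)$. Fix the error bound in the definition of twins. Write $w\to w'$ if the following conditions hold:
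\begin{itemize}
\item $w\in B(x,v)$ and $w'\in A(x,v)\cap C(x,z(w))$ are twins at $x$;
\item some twin $v'$ of $v$ at $z(w)$ satisfies $\dist(v',w')=n$.
\end{itemize}
We have shown that the expected number of pairs $w\to w'$ is at least $(\delta-o(1))kc_n$.

If $w$ has a twin, then $x$, $w$ and all twins of $w$ lie in a unique maximal clique. Partition the neighbours of $x$ that have twins according to this clique, and let $T(w)$ be the part containing $w$. This partition does not depend on $v$, and $w\to w'$ implies $w'\in T(w)$. If $w\in B(x,v)$, then $T(w)\cap A(x,v)\subseteq C(w,v)$, so this intersection has at most $c_n$ elements. Choose $L\to\infty$ with $La_{n-1}=o(k)$. The parts of size at most $Lc_n$ contain at most $Lc_na_{n-1}=o(kc_n)$ pairs $w\to w'$.

Choose $w\in N(x)$, $\tilde w\in T(w)$ and $t\in\{1,\ldots,c_n\}$ at random. Let $w'$ be the $t$th element of $T(w)\cap A(x,v)$ in a fixed ordering of the vertices, whenever these objects exist. Given their part, $w$ and $\tilde w$ are independent and identically distributed. By Cauchy--Schwarz, the event
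\[
 |T(w)|>Lc_n,\qquad w\to w',\qquad\tilde w\to w'
\]
has probability at least $\delta^2-o(1)$.

On this event, $F_x(w)\approx F_x(\tilde w)$. Given $x$, the pair $w,\tilde w$ is independent of $v$. So Lemma~\ref{lem:twins}(a) gives $F_v(w)\approx F_v(\tilde w)$. The vertex $z(w)$ is the last direction of the geodesic $v,\ldots,x,w$. Thus \eqref{eq:directions} gives $F_v(z(w))\approx F_v(w)-F_v(x)$, and similarly for $\tilde w$. Let $v'$ be a fixed witness for $w\to w'$. Then
\[
 F_v(z(\tilde w))\approx F_v(z(w))\approx F_v(v').
\]
Since $\dist(z(\tilde w),w')=n-1$ and $\dist(v',w')=n$, it follows that $z(\tilde w)\in C(v',w')$. Given $w$ and $w'$, this leaves at most $c_n$ choices for $\tilde w$. The event therefore has probability at most $1/L+o(1)$, a contradiction.
\end{proof}

We finish by showing that $c_m>m$ forces faster than quadratic growth.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\mu=2$]
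Let $P=(x,x_1,v,z)$ be a random geodesic of length three. The last directions of $P$ and $s_1P$ a.a.s.\ lie in $C(x,z)\cap B(x,v)$. By \eqref{eq:directions}, both have vectors close to $F_x(z)-F_x(v)$. So they coincide, by \eqref{eq:notwins}. The distinct geodesics $s_1s_2P$ and $s_1s_2s_1P$ thus differ only in their third vertex. Hence $s_2s_1s_2P=s_1s_2s_1P$ a.a.s.

Flips $s_j,s_l$ with $|j-l|>1$ commute. So, for a random geodesic of any fixed length $n$, the flips a.a.s.\ define an action of the symmetric group on its orbit. We regard this action as reordering the $n$ steps. For $J\subseteq\{1,\ldots,n\}$, let $z_J$ be the vertex reached after $|J|$ steps when the steps in $J$ are taken first. It does not depend on the order chosen within $J$ or within its complement.

Consider the sets $J$ of size $m$ containing $1$. The vertex $x_1$ is asymptotically uniform in $C(x,z_J)$. By Lemma~\ref{lem:good}, a.a.s.\ at most $m+o(c_m)$ vertices are isolated in the graph induced on this set. Since $c_m\ge m+1$, the vertex $x_1$ has a neighbour $y_J\in C(x,z_J)$ with probability at least $1/(m+1)-o(1)$. Choose $y_J$ as a function of $x,x_1,z_J$.

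We claim that the vertices $y_J$ are a.a.s.\ distinct. Let $J\ne J'$ and put $J_0=J\cap J'$. By the minimality of $m$, the set $C(x,z_{J_0})$ consists of $|J_0|$ directions, so it is a coclique containing $x_1$. Hence $\dist(y_J,z_{J_0})\ge|J_0|$. Order the steps so that the blocks $J_0$, $J\setminus J_0$ and $J'\setminus J_0$ come first, beginning with step $1$. The first two blocks determine $y_J$. Given these blocks, moving the third block in front of the second is injective wherever the required quadrangles exist. So the resulting path from $z_{J_0}$ to $z_{J'}$ is asymptotically a random walk independent of $y_J$. All lengths are admissible, so a.a.s.\ each of its steps increases the distance from $y_J$. Thus $\dist(y_J,z_{J'})\ge m$, whereas $\dist(y_{J'},z_{J'})=m-1$. This proves the claim.

All the $y_J$ lie in $C(x,z)$, where $z=x_n$. Hence the expected number of neighbours of $x_1$ in $C(x,z)$ is at least $\binom{n-1}{m-1}/(m+1)-o(1)$. The same holds for every direction, and a.a.s.\ their neighbourhoods in $C(x,z)$ are disjoint. By Lemma~\ref{lem:square},
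\[
 \frac n{m+1}\binom{n-1}{m-1}\le n^2.
\]
Since $m\ge3$, this is false for large $n$. The proof of Theorem~\ref{thm:main} is complete.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:three} and~\ref{cor:structure}]
Corollary~\ref{cor:three} is the case $m=3$ of Theorem~\ref{thm:main}, together with $|G|\le k^{D+1}$.

If Corollary~\ref{cor:structure}(i) failed for every $K$, there would be a sequence of non-Johnson graphs with $D/\log k\to\infty$, $\mu>2$ and $\mu k=o(\lambda^2)$. Lemmas~\ref{lem:wheel} and~\ref{lem:grid} exclude this.

For (ii), Theorem~\ref{thm:trianglefree} gives $c_2=2$, and Theorem~\ref{thm:main} gives $c_3=3$. A graph of valency $k$ with $a_1=a_2=0$, $c_2=2$ and $c_3=3$ is covered by the $k$-cube \cite[Lemma~4.3.5 and Proposition~4.3.6]{BCN}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFKS} N. Alon, E. Fischer, M. Krivelevich and M. Szegedy, Efficient testing of large graphs, \emph{Combinatorica} 20 (2000), 451--476.
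\bibitem{BDKM} S. Bang, A. Dubickas, J. H. Koolen and V. Moulton, There are only finitely many distance-regular graphs of fixed valency greater than two, \emph{Adv. Math.} 269 (2015), 1--55.
\bibitem{BHK} S. Bang, A. Hiraki and J. H. Koolen, Improving diameter bounds for distance-regular graphs, \emph{European J. Combin.} 27 (2006), 79--89.
\bibitem{BL} R. C. Bose and R. Laskar, A characterization of tetrahedral graphs, \emph{J. Combin. Theory} 3 (1967), 366--385.
\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.
\bibitem{BN} A. E. Brouwer and A. Neumaier, A remark on partial linear spaces of girth 5 with an application to strongly regular graphs, \emph{Combinatorica} 8 (1988), 57--61.
\bibitem{Chen} K. Chen, Diameter bounds and finiteness of graphs from local intersection data, arXiv:2610.36620.
\bibitem{CL} K. Chen and S. Liu, Diameter bounds for distance-regular graphs via long-scale Ollivier Ricci curvature, arXiv:2412.18480.
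\bibitem{CGTT} F. R. K. Chung, A. Gy\'arf\'as, Zs. Tuza and W. T. Trotter, The maximum number of edges in $2K_2$-free graphs of bounded degree, \emph{Discrete Math.} 81 (1990), 129--135.
\bibitem{vDKT} E. R. van Dam, J. H. Koolen and H. Tanaka, Distance-regular graphs, \emph{Electron. J. Combin.} (2016), Dynamic Survey DS22.
\bibitem{Ivanov} A. A. Ivanov, Bounding the diameter of a distance-regular graph, \emph{Dokl. Akad. Nauk SSSR} 271 (1983), 789--792.
\bibitem{Kivva} B. Kivva, A characterization of Johnson and Hamming graphs and proof of Babai's conjecture, arXiv:1912.11427.
\bibitem{Koolen} J. H. Koolen, On subgraphs in distance-regular graphs, \emph{J. Algebraic Combin.} 1 (1992), 353--362.
\bibitem{NP} A. Neumaier and S. Penji\'c, On bounding the diameter of a distance-regular graph, \emph{Combinatorica} 42 (2022), 237--251.
\bibitem{Pyber} L. Pyber, A bound for the diameter of distance-regular graphs, \emph{Combinatorica} 19 (1999), 549--553.
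\bibitem{Ter83} P. Terwilliger, Distance-regular graphs and $(s,c,a,k)$-graphs, \emph{J. Combin. Theory Ser. B} 34 (1983), 151--164.
\bibitem{Ter85} P. Terwilliger, Distance-regular graphs with girth 3 or 4, I, \emph{J. Combin. Theory Ser. B} 39 (1985), 265--281.
\end{thebibliography}
\end{document}
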